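# A sharp local $Tb$ theorem for multilinear $g_\lambda^*$-functions with non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Xue proved a local $T1$ theorem for the $\kappa$-linear Littlewood–Paley–Stein function $g_\lambda^*$ over a measure of polynomial growth, assuming $\lambda>2\kappa$. We prove it in the optimal range $\lambda>\max(1,2/p)$. At the critical index $\lambda=2/p>1$ we prove the weak type estimate under the sharp condition $\lambda\ge 2k+1$, where $k$ is the number of arguments in $L^1$. We allow complex measures in place of the test functions, and Dini kernels with no regularity in the outer variable. An example shows that these results cannot be deduced from the case of large $\lambda$ by a change of aperture.

## 1. Introduction

### 1.1. Setting

Fix integers $n,\kappa\ge1$ and numbers $m,\alpha>0$. Let $\mu\neq0$ be a Borel measure on $\mathbb R^n$ with $\mu(B(x,r))\le C_\mu r^m$ for all $x$ and $r$. Put
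$$
\phi_t(x)=\frac{t^\alpha}{(t+|x|)^{m+\alpha}},\qquad P_t\nu(y)=\int\phi_t(y-z)\,d\nu(z).
$$
All measures $\nu$ below are complex Radon measures with $P_t|\nu|<\infty$, and $\|\nu\|$ is the total variation. A function $f$ is identified with $f\mu$.

Let $\omega:[0,1]\to[0,\infty)$ be nondecreasing, with $\int_0^1\omega(s)\,ds/s<\infty$. Enlarging $\omega$, we assume $\omega(s)\ge s$. We consider Borel kernels satisfying
$$
|s_t(y,\vec z)|\le\prod_{j=1}^\kappa\phi_t(y-z_j),\qquad
|s_t(y,\vec z)-s_t(y,\vec z\,')|\le\omega\Big(\frac{|z_i-z_i'|}{t}\Big)\prod_{j=1}^\kappa\phi_t(y-z_j).
\tag{1.1}
$$
The second bound is required when $\vec z$ and $\vec z\,'$ differ only in the $i$-th entry and $|z_i-z_i'|<t/2$. Set
$$
\Theta\vec\nu(y,t)=\int s_t(y,\vec z)\,d\nu_1(z_1)\cdots d\nu_\kappa(z_\kappa),\qquad \Theta\vec1=\Theta(\mu,\dots,\mu).
$$

Let $\vartheta_t(x,y)=(t/(t+|x-y|))^{m\lambda}$ if $\lambda<\infty$, and $\vartheta_t(x,y)=1_{\{|x-y|<t\}}$ if $\lambda=\infty$. For a Borel function $F$ on $\mathbb R^{n+1}_+$ define
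$$
GF(x)=\Big(\iint\vartheta_t(x,y)|F(y,t)|^2\frac{d\mu(y)\,dt}{t^{m+1}}\Big)^{1/2},\qquad G_rF=G(F1_{\{t\le r\}}).
$$
Then $g_\lambda^*(\vec\nu)=G(\Theta\vec\nu)$ and $g_{\lambda,Q}^*(\vec\nu)=G_{\ell(Q)}(\Theta\vec\nu)$. Thus $g_\infty^*$ is the Lusin area integral.

Cubes are closed and axis-parallel, $\ell(Q)$ is the side length, and $\widehat Q=Q\times(0,\ell(Q)]$. Fix $\beta$ and $\mathfrak C$, sufficiently large in terms of $n$. Call $Q$ *regular* if $0<\mu(2Q)\le\beta\mu(Q)$ and
$$
\mu\{x\in2Q:d(x,\partial Q)\le\varepsilon\ell(Q)\}\le\mathfrak C\varepsilon\mu(2Q)\qquad\text{for all }\varepsilon>0.
$$

### 1.2. Previous results

The best previous result in this setting known to me is that of Cao and Xue [5, Theorem 2.1]. They assume that $\lambda>2\kappa$, that $\omega(s)=s^\alpha$, and that the kernel is also Hölder continuous in $y$. (Their further condition $\alpha\le m(\lambda-2\kappa)$ can be arranged by decreasing $\alpha$.) Under a testing condition equivalent to (T1) below, they prove
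$$
g^*_\lambda:L^{p_1}(\mu)\times\dots\times L^{p_\kappa}(\mu)\to L^p(\mu),\qquad 1<p_i<\infty,\quad \tfrac1p=\textstyle\sum_i\frac1{p_i}.
$$
They also obtain the $L^{1/\kappa,\infty}$ estimate for finite measures.

The restriction $\lambda>2\kappa$ is also present in the work on Lebesgue measure [17, 6, 9]. Dini kernels are treated in [9], and [6] shows that $\lambda>2/p$ is necessary for the strong bound.

For $\kappa=1$ and non-doubling $\mu$, local $Tb$ theorems are known for $g_\lambda^*$ with $\lambda>2$ [3, 4], and for vertical and conical square functions [11, 12, 13]. A multilinear local $Tb$ theorem for vertical square functions and Lebesgue measure is in [8]. For linear singular integrals see the recent paper [14].

For the classical linear operator, the range $\lambda>\max(1,2/p)$ is due to Stein [18], and the weak type at $\lambda=2/p$, $1<p<2$, is due to Fefferman [7]. For Lebesgue measure such estimates follow from $L^p$ bounds for the area integral by a change of aperture [1, 2]. That tool fails for non-doubling measures [11].

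### 1.3. New results

Let $\mathcal C_{y,t}$ be the set of functions $\psi:\mathbb R^n\to\mathbb C$ such that
$$
|\psi(z)|\le\phi_t(y-z),\qquad|\psi(z)-\psi(z')|\le\omega(|z-z'|/t)\,\phi_t(y-z)\quad\text{if }|z-z'|<t/2.
$$
Put $[\nu]_{y,t}=\sup_{\psi\in\mathcal C_{y,t}}|\int\psi\,d\nu|$. Exponents always satisfy
$$
1\le p_i\le\infty,\qquad \frac1p=\sum_{i=1}^\kappa\frac1{p_i}>0,\qquad k=\#\{i:p_i=1\}.
$$

**Theorem 1.** *Let $1<\lambda\le\infty$. The following are equivalent.*

**(T1)** *There are $\Lambda,\theta>0$ such that for every regular cube $Q$,*
$$
\mu\{x\in Q:g^*_{\lambda,Q}(1_Q,\dots,1_Q)(x)\le\Lambda\}\ge\theta\mu(Q).
$$

**(Tb)** *There are $\Lambda,\theta>0$ such that for every regular cube $Q$ there are measures $\nu_1,\dots,\nu_\kappa$ with $\|\nu_i\|\le\Lambda\mu(Q)$, and a Borel set $E\subset Q$ with $\mu(E)\ge\theta\mu(Q)$, for which*
$$
g^*_{\lambda,Q}(\vec\nu)(x)\le\Lambda,\qquad P_t(1_Q\mu)(x)\le\Lambda[\nu_i]_{x,t}
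\qquad(x\in E,\ 0<t\le\ell(Q),\ 1\le i\le\kappa).
$$

**(C)** *There is $\Lambda$ such that $\int G(1_{\widehat W}\Theta\vec1)^2\,d\mu\le\Lambda\mu(2W)$ for every cube $W$.*

**(B)** *For some exponents, $g_\lambda^*:\prod_iL^{p_i}(\mu)\to L^{p,\infty}(\mu)$ is bounded.*

*If these conditions hold, then:*

1. *$g_\lambda^*:\prod_iL^{p_i}(\mu)\to L^p(\mu)$ is bounded whenever $k=0$ and $\lambda>2/p$.*
2. *$g_\lambda^*:\prod_iL^{p_i}(\mu)\to L^{p,\infty}(\mu)$ is bounded whenever $\lambda>2/p$, or $\lambda=2/p\ge2k+1$. Each factor $L^1(\mu)$ may be replaced by the space of finite complex measures.*

The bounds depend only on the fixed data, the exponents, and the constants in the assumed condition. The nondegeneracy requirement in (Tb) follows from familiar accretivity assumptions.

**Corollary 2.** *Fix $\Lambda,\theta>0$. Suppose that for each regular cube $Q$ there are measures $\nu_i$ concentrated on $Q$, with $\|\nu_i\|\le\Lambda\mu(Q)$, and a Borel set $E\subset Q$ on which $g^*_{\lambda,Q}(\vec\nu)\le\Lambda$. Suppose that they satisfy one of the following.*

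*(a) $\mu(E)\ge\theta\mu(Q)$, and $\operatorname{Re}\nu_i\ge1_E\mu$ for all $i$.*

*(b) $\operatorname{Re}\nu_i\ge1_E\mu$ for $i\ge2$, $\nu_1(Q)=\mu(Q)$, and $|\nu_1|((Q\setminus E)\cup H)\le\mu(Q)/4$ for every Borel set $H$ with $\mu(H)\le\theta\mu(Q)$.*

*Then* (Tb) *holds.*

For $\kappa=1$, the testing hypotheses of [3] and [4] imply (b), by Chebyshev's and Hölder's inequalities. Those theorems therefore extend from $\lambda>2$ to $\lambda>\max(1,2/p)$.

**Theorem 3 (sharpness).** *Let $\kappa\ge1$.*

*(a) For Lebesgue measure and $m=n$, there is a smooth convolution kernel with $\Theta\vec1=0$ for which no strong or weak type bound holds beyond those listed in Theorem 1. For $0<\lambda\le1$, none holds.*

*(b) For every $\lambda_0\in(1,\infty)$ there are a measure $\mu$ on $\mathbb R$, with $m=1/2$, and a kernel, Lipschitz in $y$ as well as in $\vec z$, for which the conditions of Theorem 1 hold if and only if $\lambda\ge\lambda_0$.*

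To my knowledge, Theorem 1 is the first testing theorem for non-doubling measures in the range $1<\lambda\le2\kappa$, even for $\kappa=1$. The critical condition $\lambda\ge2k+1$ appears to be new even for Lebesgue measure. For example, $g_3^*$ maps $L^1\times L^2$ to $L^{2/3,\infty}$, whereas $g^*_{8/3}$ need not map $L^1\times L^3$ to $L^{3/4,\infty}$.

### 1.4. Method

The main step is Lemma 4, a Carleson estimate for the oscillation of an arbitrary measure $\nu$ relative to $\mu$. We prove it by expanding $d\mu/d(\mu+\nu)$, for $\nu\ge 0$, in martingale differences for $\mu+\nu$. It replaces both the Calderón–Zygmund decomposition and the big piece theorem of [5]. In particular we do not pass through the $L^{1/\kappa,\infty}$ estimate, which is false for $\lambda\le2\kappa$.

Several ingredients are borrowed:

- Subtracting a paraproduct is the Coifman–Meyer device.
- The seminorm $[\,\cdot\,]$ is in the spirit of Wilson's intrinsic square function [20] and Tolsa's $\alpha$-numbers (compare [16]).
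- Random grids come from Nazarov–Treil–Volberg [15]; see [10] for square functions.
- Lemma 5 combines the John–Strömberg principle with the non-doubling good-lambda method [19].
- The splitting in Section 6 is modelled on [7], and the stopping argument in Section 7 on [12].

## 2. Preliminaries

Write $d\sigma=d\mu(y)\,dt/t$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\mu)}$. Summing over annuli gives, for $a>0$ and $\rho\ge0$,
$$
\int_{|z-y|\ge\rho}\frac{t^a\,d\mu(z)}{(t+|y-z|)^{m+a}}\lesssim_a\Big(\frac t{t+\rho}\Big)^a.
\tag{2.1}
$$
In particular $P_t\mu\lesssim1$ and $\|P_t\nu\|_1\lesssim\|\nu\|$.

Let $\gamma=m(\lambda-1)$ if $\lambda<\infty$, and $\gamma=1$ otherwise. Then $t^{-m}\vartheta_t(x,y)\lesssim t^\gamma(t+|x-y|)^{-m-\gamma}$. Hence (2.1) and Fubini's theorem give
$$
GF(x)\lesssim_\delta1\qquad\text{if }\ |F(y,t)|\le1_{\{t\le\ell,\ t+|x-y|\ge\delta\ell\}},
\tag{2.2}
$$
$$
\int_E(GF)^2d\mu\lesssim\iint|F|^2\Big(\frac t{t+d(y,E)}\Big)^\gamma d\sigma\le\iint|F|^2d\sigma.
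\tag{2.3}
$$

The triangle inequality gives
$$
\phi_t(x-z)\le(1+|x-y|/t)^{m+\alpha}\phi_t(y-z).
\tag{2.4}
$$
Thus $[\nu]_{x,t}\approx[\nu]_{y,t}$ when $|x-y|\le t$. Also, a fixed multiple of $\phi_t(y-\cdot)$ belongs to $\mathcal C_{y,t}$, so
$$
|P_t\nu(y)|\lesssim[\nu]_{y,t}\le P_t|\nu|(y).
\tag{2.5}
$$

Define
$$
A_t\nu=\frac{P_t\nu}{P_t\mu},\qquad M_t\nu=\sup_{s\ge t}A_s|\nu|,\qquad M\nu=\sup_{s>0}A_s|\nu|,\qquad
\Delta\nu(y,t)=[\nu-A_t\nu(y)\,\mu]_{y,t}.
$$
The last three are suprema of continuous functions, hence lower semicontinuous.

Since $\phi_t$ is radially decreasing, $M\nu$ is dominated on $\operatorname{supp}\mu$ by the centred maximal function $\sup_r|\nu|(B(x,r))/\mu(B(x,r))$. The Besicovitch covering theorem therefore gives
$$
\mu\{M\nu>\xi\}\le C_n\|\nu\|/\xi.
\tag{2.6}
$$
By (2.4),
$$
M_t\nu(y)\le(1+|x-y|/t)^{2(m+\alpha)}M\nu(x).
\tag{2.7}
$$

Every open set $\Omega\ne\mathbb R^n$ is a union of Whitney cubes $W$ such that, for some $K=K(n)\ge1$,
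$$
4W\subset\Omega,\qquad\sum_W1_{4W}\le K,\qquad d(y,\Omega^c)\le K\ell(W)\quad(y\in2W).
$$
Put $c_0=(1+K)^{-2(m+\alpha)}$. If $\Omega=\{M\nu>c_0\xi\}\neq\mathbb R^n$, then
$$
\{(y,t):M_t\nu(y)>\xi\}\subset\bigcup_W\widehat W.
\tag{2.8}
$$
Indeed, for such $(y,t)$, (2.7) gives $B(y,Kt)\subset\Omega$. So $t\le\ell(W)$ for a Whitney cube containing $y$.

Given $\ell>0$, choose $u$ uniformly at random in $[0,\ell)^n$. For $j\ge0$, let $\mathcal D_j^u$ be the partition of $\mathbb R^n$ into the half-open cubes $u+2^{-j}\ell(v+[0,1)^n)$, $v\in\mathbb Z^n$. For each fixed point $y$,
$$
\mathbb P\big(y\text{ is within }\rho\text{ of the boundary of a cube of }\mathcal D^u_j\big)\le\frac{2n\rho}{2^{-j}\ell}.
\tag{2.9}
$$

## 3. The oscillation estimate

**Lemma 4.** *For every measure $\nu$, cube $W$ and $\xi>0$,*
$$
\iint_{\widehat W\cap\{M_t\nu(y)\le\xi\}}(\Delta\nu)^2\,d\sigma\lesssim\xi^2\mu(2W).
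$$

*Proof.* The operator $\Delta$ is sublinear, and $\nu$ is a combination of four positive measures dominated by $|\nu|$. We may therefore assume $\nu\ge0$ and $\xi=1$. Let $Z$ be the domain of integration, and let $\ell=\ell(W)$.

*Step 1: change of measure.* Put $\tau=\mu+\nu$ and $h=1_{2W}\,d\mu/d\tau$. Then $0\le h\le1$ and $\int h^2d\tau\le\mu(2W)$.

Fix $(y,t)\in Z$. For $s\ge t$ we have $P_s\tau(y)\le2P_s\mu(y)\lesssim1$. Also $\phi_t(x)\lesssim(t/(t+\rho))^\alpha\phi_{t+\rho}(x)$ when $|x|\ge\rho$. Hence
$$
\int_{|z-y|\ge\rho}\phi_t(y-z)\,d\tau(z)\lesssim\Big(\frac t{t+\rho}\Big)^\alpha\qquad(\rho\ge0).
\tag{3.1}
$$

Let $a=A_t\nu(y)\in[0,1]$. For any constant $c$,
$$
\nu-a\mu=c'\tau-(1+a)(\mu-c\tau),\qquad c'=1-(1+a)c.
$$
Since $P_t(\nu-a\mu)(y)=0$, (2.5) gives $[c'\tau]_{y,t}\le|c'|P_t\tau(y)\lesssim[\mu-c\tau]_{y,t}$. Moreover $\mu-c\tau=(h-c)\tau+1_{(2W)^c}\mu$. Using (2.1), we obtain for every $c$
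$$
\Delta\nu(y,t)\lesssim[(h-c)\tau]_{y,t}+(t/\ell)^\alpha.
\tag{3.2}
$$

*Step 2: martingale expansion.* Let $h_j$ be the conditional expectation of $h$ on $\mathcal D_j^u$ with respect to $\tau$, taken to be zero on $\tau$-null cubes. Put $d_0=h_0$ and $d_j=h_j-h_{j-1}$. Then $h_j\to h$ boundedly $\tau$-a.e., and
$$
\sum_{j\ge0}\int d_j^2\,d\tau=\int h^2d\tau\le\mu(2W).
\tag{3.3}
$$

Define $i\ge0$ by $2^{-i-1}\ell<t\le2^{-i}\ell$, and put $\rho_j=2^{-(i+j)/2}\ell/(14n)$. Call $u$ *good* for $(y,t)$ if, for each $0\le j\le i$, the ball $B(y,\rho_j)$ lies in a single cube of $\mathcal D_j^u$. By (2.9), $u$ fails to be good with probability at most $\frac17\sum_{j\le i}2^{-(i-j)/2}<\frac12$.

Let $u$ be good, and take $c=h_i(y)$. For $\psi\in\mathcal C_{y,t}$, dominated convergence gives
$$
\int\psi\,(h-c)\,d\tau=\sum_{j\le i}\int\psi\,(d_j-d_j(y))\,d\tau+\sum_{j>i}\int\psi\,d_j\,d\tau .
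$$
Write $X_j=P_t(d_j^2\tau)(y)^{1/2}+|d_j(y)|$.

If $j\le i$, then $d_j-d_j(y)$ vanishes on $B(y,\rho_j)$. By Cauchy–Schwarz and (3.1), the $j$-th term is $O(2^{-\alpha(i-j)/4}X_j)$.

If $j>i$, the $j$-th term is at most $P_t(|d_j|\tau)(y)\lesssim X_j$ in modulus. In addition, $d_j$ has $\tau$-integral zero on each cube of $\mathcal D^u_{j-1}$, and these cubes have diameter at most $4\sqrt n\,2^{i-j}t$. When $4\sqrt n\,2^{i-j}<1/2$, subtract from $\psi$ its value at the centre of each cube. This improves the bound to $O(\omega(4\sqrt n\,2^{i-j})X_j)$.

By the Dini condition, there is thus a fixed summable sequence $(\varepsilon_l)_{l\in\mathbb Z}$ with $[(h-c)\tau]_{y,t}\le\sum_j\varepsilon_{j-i}X_j$.

*Step 3: averaging.* The left side of (3.2) does not depend on $u$. Square it, apply Cauchy–Schwarz, and average over the good $u$:
$$
\Delta\nu(y,t)^2\lesssim(t/\ell)^{2\alpha}+\mathbb E_u\sum_{j\ge0}\varepsilon_{j-i}\big(P_t(d_j^2\tau)(y)+d_j(y)^2\big).
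$$
By (2.1) and $\mu\le\tau$, the $\mu$-integral of the last bracket is $O(\int d_j^2d\tau)$. Integrate over $Z$, sum in $i$, and use (3.3). ∎

We apply the lemma through a telescoping identity. Fix $(y,t)$ and put $a_i=A_t\nu_i(y)$. At $(y,t)$,
$$
\Theta\vec\nu-a_1\cdots a_\kappa\,\Theta\vec1=\sum_{i=1}^\kappa\Theta(a_1\mu,\dots,a_{i-1}\mu,\ \nu_i-a_i\mu,\ \nu_{i+1},\dots,\nu_\kappa).
$$
In the $i$-th term, integrate first in all variables except $z_i$. Since $|a_j|P_t\mu(y)\le P_t|\nu_j|(y)$, (1.1) shows that the resulting function of $z_i$ lies in $\big(\prod_{j\ne i}P_t|\nu_j|(y)\big)\,\mathcal C_{y,t}$. Consequently, wherever $M_t\nu_i(y)\le\xi_i$ for all $i$,
$$
\Big|\Theta\vec\nu-\Theta\vec1\prod_iA_t\nu_i\Big|\lesssim\xi_1\cdots\xi_\kappa\sum_i\frac{\Delta\nu_i}{\xi_i}.
\tag{3.4}
$$

## 4. A John–Strömberg lemma

Let $\|F\|_*$ be the least $C$ such that $|F|\le C$ and $\|G(F1_{\widehat W})\|_2^2\le C^2\mu(2W)$ for every cube $W$. Since $|\Theta\vec1|\le(P_t\mu)^\kappa\lesssim1$, condition (C) says that $\|\Theta\vec1\|_*<\infty$.

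**Lemma 5.** *(a) Suppose that $|F|\le1$ and*
$$
\mu\{x\in Q:G_{\ell(Q)}F(x)\le\Lambda\}\ge\theta\mu(Q)\qquad\text{for every regular }Q.
\tag{4.1}
$$
*Then $\|F\|_*\lesssim_{\Lambda,\theta}1$.*

*(b) If $\|F\|_*\le1$ and $2\le q<\infty$, then $\|GF\|_q^q\lesssim_q\|GF\|_2^2$.*

*Proof. Step 1: smoothness.* If $|x-x'|\le r$, then
$$
\int_r^\infty\!\!\int|\vartheta_t(x,y)-\vartheta_t(x',y)|\frac{d\mu(y)\,dt}{t^{m+1}}\lesssim1.
\tag{4.2}
$$
For $\lambda<\infty$, the difference is $O((r/t)\vartheta_t(x,y))$. For $\lambda=\infty$, it vanishes unless $|t-|x-y||\le r$, so the $t$-integral is $O(r(r+|x-y|)^{-m-1})$. In both cases (2.1) gives (4.2).

*Step 2: a good-lambda inequality.* Assume $|F|\le1$ and (4.1), and put $v=(GF)^2$. We claim that, with $L=\Lambda^2+O(1)$ and $c=\theta/(2K)$,
$$
\mu\{v>s+L\}\le(1-c)\,\mu\{v>s\}\qquad(s>0).
\tag{4.3}
$$
Condition (4.1) persists when $|F|$ is decreased. By monotone convergence, we may thus assume that $F$ has compact support in $\mathbb R^{n+1}_+$. Then $v$ is lower semicontinuous and tends to zero at infinity, so $\Omega=\{v>s\}$ is open and bounded.

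Call a Whitney cube $W$ of $\Omega$ *heavy* if $0<\mu(4W)\le2K\mu(W)$. The measures of the other Whitney cubes sum to at most $\mu(\Omega)/2$. So the measures of the heavy cubes sum to at least $\mu(\Omega)/2$.

Each heavy $W$ has a concentric regular cube $Q$ with $W\subset Q\subset\frac32W$. To see this, write $W=\{|x-z|_\infty\le r\}$. Apply the weak $(1,1)$ maximal inequality on $\mathbb R$ to the image of $1_{2W}\mu$ under $x\mapsto|x-z|_\infty$. It yields $a\in[r,3r/2]$ such that, with an absolute constant $C$,
$$
\mu\{x\in2W:\big||x-z|_\infty-a\big|\le\varepsilon r\}\le C\varepsilon\mu(2W)\qquad(\varepsilon>0).
$$
Take $Q=\{|x-z|_\infty\le a\}$. The display gives the small boundary estimate for neighbourhoods of width at most $r/2$. For wider neighbourhoods the estimate is trivial. Finally $\mu(2Q)\le\mu(4W)\le2K\mu(Q)$.

For $x\in Q$, choose $x'\notin\Omega$ with $|x-x'|\le K\ell(Q)$. Use (2.2) for $\ell(Q)<t\le K\ell(Q)$, and (4.2) for larger $t$. This gives
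$$
v(x)\le G_{\ell(Q)}F(x)^2+v(x')+O(1).
$$
Thus $v\le s+L$ on a subset of $Q$ of measure at least $\theta\mu(W)$. These subsets lie in $\Omega$ and have overlap at most $K$. This proves (4.3).

*Step 3: proof of (a).* Let $W$ be any cube, and put $v=G(F1_{\widehat W})^2$. By (2.2) and (2.3), $v\le s_0$ outside $2W$ for a constant $s_0$, and $\int_{(2W)^c}v\,d\mu\lesssim\mu(W)$. By (4.3),
$$
\mu\{v>s_0+jL\}\le(1-c)^j\mu(2W).
$$
Hence $\int v\,d\mu\lesssim\mu(2W)$.

*Step 4: proof of (b).* Given a regular cube $Q$, divide $\frac32Q$ into $6^n$ cubes $W$ of side $\ell(Q)/4$. They satisfy $2W\subset2Q$. If $x\in Q$ and $(y,t)\notin\bigcup\widehat W$, then $t+|x-y|\ge\ell(Q)/4$. So (2.2) gives
$$
\int_Q(G_{\ell(Q)}F)^2d\mu\lesssim\mu(Q)+\sum_W\mu(2W)\lesssim\mu(Q).
$$
Therefore (4.1) holds with $\theta=1/2$ and $\Lambda\lesssim1$. For $v=(GF)^2$, (4.3) now gives
$$
\int v^{q/2}d\mu\le\int v\,d\mu+\sum_{j\ge0}(1+(j+1)L)^{q/2}(1-c)^j\mu\{v>1\}\lesssim_q\int v\,d\mu.\qquad∎
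$$

## 5. The testing conditions imply (C)

Chebyshev's inequality shows that (B) implies (T1). Taking $\nu_i=1_Q\mu$ and using (2.5) shows that (T1) implies (Tb).

Assume (Tb). In this section constants may depend on $\Lambda$ and $\theta$. Fix a regular cube $Q$ of side $\ell$, with its measures $\nu_i$ and set $E$. By (2.6) and regularity, we can shrink $E$ so that, for a fixed small $\delta>0$,
$$
\mu(E)\ge\tfrac12\theta\mu(Q),\qquad M\nu_i\lesssim1\ \text{ on }E,\qquad d(E,Q^c)\ge2\delta\ell.
$$
Let $Z=\{(y,t):d(y,E)<t\le\delta\ell\}\subset\widehat Q$. By (2.7), $M_t\nu_i(y)\lesssim1$ on $Z$. We claim that
$$
|\Theta\vec1|\lesssim|\Theta\vec\nu|+\sum_i\Delta\nu_i+(t/\ell)^\alpha\qquad\text{on }Z.
\tag{5.1}
$$

Given $(y,t)\in Z$, pick $x\in E$ with $|x-y|<t$. By (2.4), (2.1) and (Tb), for every $i$,
$$
P_t\mu(y)\lesssim P_t(1_Q\mu)(x)+(t/\ell)^\alpha\lesssim[\nu_i]_{y,t}+(t/\ell)^\alpha.
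$$
Hence, for a constant $C_1$,
$$
P_t\mu(y)\le C_1\big(|A_t\nu_i(y)|\,P_t\mu(y)+\Delta\nu_i(y,t)+(t/\ell)^\alpha\big).
$$
If $|A_t\nu_i(y)|\le1/(2C_1)$ for some $i$, absorb the first term on the right. Then (5.1) follows from $|\Theta\vec1|\lesssim P_t\mu$. Otherwise $\prod_i|A_t\nu_i(y)|\gtrsim1$, and (5.1) follows from (3.4).

Now (5.1), (2.3) and Lemma 4 give
$$
\int_EG(1_Z\Theta\vec1)^2d\mu\lesssim\int_Eg^*_{\lambda,Q}(\vec\nu)^2d\mu+\mu(2Q)\lesssim\mu(Q).
$$

Consider the remaining points $(y,t)\notin Z$ with $t\le\ell$. Those with $t>\delta\ell$ or $y\notin Q$ contribute $O(1)$ at each $x\in E$, by (2.2). The others have $y\in Q$ and $t\le d(y,E)$. By (2.3), their contribution to the integral over $E$ is at most a constant times
$$
\int_Q\int_0^{d(y,E)}\Big(\frac t{d(y,E)}\Big)^\gamma\frac{dt}t\,d\mu(y)\lesssim\mu(Q).
$$
Thus $\int_EG_\ell(\Theta\vec1)^2d\mu\lesssim\mu(Q)$. By Chebyshev's inequality, a fixed multiple of $\Theta\vec1$ satisfies the hypotheses of Lemma 5(a). This proves (C).

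## 6. Condition (C) implies the bounds

We assume (C) and prove assertions 1 and 2 of Theorem 1. Since they imply (B), this completes the proof of that theorem.

We need a version of a classical inequality of Hardy and Littlewood. The proof is the usual interpolation argument.

**Lemma 6.** *Let $1\le r\le q<\infty$ and $H(t)=t^{m/r-m/q}\|P_tf\|_q$. Then $\sup_tH(t)\lesssim\|f\|_r$, where for $r=1$ one may take $f$ to be a finite measure. If $1<r<q$, then also $\|H\|_{L^s(dt/t)}\lesssim\|f\|_r$ for $r\le s\le\infty$.*

*Proof.* Hölder's inequality gives $|P_tf|^r\lesssim P_t(|f|^r)$. Hence $\|P_tf\|_r\lesssim\|f\|_r$ and $\|P_tf\|_\infty\lesssim t^{-m/r}\|f\|_r$. The first claim follows.

That claim shows that the sublinear operator $Tf(t)=t^{-m/q}\|P_tf\|_q$ has weak types $(1,1)$ and $(q,q)$ into $((0,\infty),t^{m-1}dt)$. By the Marcinkiewicz theorem it has strong type $(r,r)$. This is the second claim for $s=r$. Larger $s$ follow by combining it with the first claim. ∎

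### 6.1. Weak type

Let the exponents be as in assertion 2. Let $\nu_i$ be a finite measure if $p_i=1$. Otherwise let $\nu_i=f_i\mu$ with $f_i\in L^{p_i}(\mu)$, and assume $\|f_i\|_\infty\le1$ if $p_i=\infty$. Put
$$
I=\{i:p_i<\infty\},\qquad\eta=\sum_{p_i=1}|\nu_i|+\sum_{1<p_i<\infty}|f_i|^{p_i}\mu.
$$
We shall prove
$$
\mu\{g_\lambda^*(\vec\nu)>1\}\lesssim\|\eta\|.
\tag{6.1}
$$
For inputs of norm one, applying (6.1) to $\zeta^{-p/p_i}\nu_i$ gives $\mu\{g^*_\lambda(\vec\nu)>\zeta\}\lesssim\zeta^{-p}$, as required.

We may assume $\eta\neq0$, so that $M_t\eta>0$. By Jensen's inequality, $M_t\nu_i\le(M_t\eta)^{1/p_i}$. Split
$$
\Theta\vec\nu=F^\sharp+\sum_{j\ge0}F_j,\qquad F^\sharp=1_{\{M_t\eta>1\}}\Theta\vec\nu,\qquad F_j=1_{\{2^{-j-1}<M_t\eta\le2^{-j}\}}\Theta\vec\nu.
$$

**The low part.** Apply (3.4) with $\xi_i=2^{-j/p_i}$. Together with the size bound, (C), (2.3) and Lemma 4, it gives
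$$
\|F_j\|_*\lesssim2^{-j/p}.
$$
Let $\Omega_j=\{M\eta>c_02^{-j-1}\}$. Summing over its Whitney cubes and using (2.8) and (2.6), we get
$$
\|GF_j\|_2^2\lesssim2^{-2j/p}\mu(\Omega_j)\lesssim2^{-2j/p}\,2^j\|\eta\|.
$$
If $\Omega_j=\mathbb R^n$, the same bound follows by letting a single cube increase to $\mathbb R^n$.

Fix $q>\max(2,p)$. Lemma 5(b), applied to a fixed multiple of $2^{j/p}F_j$, gives
$$
\|GF_j\|_q\lesssim2^{-j(1/p-1/q)}\|\eta\|^{1/q}.
$$
Summing in $j$ and using Chebyshev's inequality, we obtain $\mu\{G(\sum_jF_j)>1/2\}\lesssim\|\eta\|$.

**The high part.** Only the size bound in (1.1) is used here. So if $\lambda=\infty$, we may replace it by a finite number greater than $\max(1,2/p)$.

Let $\Omega=\{M\eta>c_0\}$. Since $\mu(\Omega)\lesssim\|\eta\|$, we may assume $\Omega\ne\mathbb R^n$. It suffices to show $\int_{\Omega^c}(GF^\sharp)^2d\mu\lesssim\|\eta\|$. By (2.3), (2.8) and bounded overlap, this follows once we prove, for each Whitney cube $W$ of side $\ell$, that
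$$
\iint_{\widehat W}(t/\ell)^{m(\lambda-1)}\prod_i(P_t|\nu_i|)^2\,d\sigma\lesssim\mu(W)+\eta(2W).
\tag{6.2}
$$

Each $y\in W$ is within $K\ell$ of $\Omega^c$, so $M_\ell\eta(y)\le1$ by (2.7). Therefore $P_\ell\eta(y)\lesssim1$ and $P_\ell|\nu_i|(y)\lesssim1$. It follows that
$$
\eta(2W)\lesssim\ell^m,\qquad P_t(1_{(2W)^c}|\nu_i|)(y)\lesssim P_\ell|\nu_i|(y)\lesssim1\quad\text{on }\widehat W.
\tag{6.3}
$$
Put $\eta'=1_{2W}\eta$ and $\nu_i'=1_{2W}|\nu_i|$. On $\widehat W$,
$$
\prod_i(P_t|\nu_i|)^2\lesssim\sum_{J\subset I}\prod_{i\in J}(P_t\nu_i')^2.
$$
Fix $J$, and let $e=\max\big(1,\sum_{i\in J}2/p_i\big)$. Then $e\le\lambda$.

*Case $e<\lambda$.* We have $P_t\nu_i'\lesssim(P_t\eta')^{1/p_i}$ and, by (6.3), $P_t\eta'\lesssim(\ell/t)^m$. Thus
$$
\prod_{i\in J}(P_t\nu_i')^2\lesssim1+(P_t\eta')^e\lesssim1+(\ell/t)^{m(e-1)}P_t\eta'.
$$
Since $\|P_t\eta'\|_1\lesssim\eta(2W)$ and $\lambda>e\ge1$, this term satisfies the bound in (6.2).

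*Case $e=\lambda$.* Then $J=I$ and $\lambda=2/p\ge2k+1$. For $i\in I$ put
$$
q_i=\lambda p_i,\qquad H_i(t)=t^{m/p_i-m/q_i}\|P_t\nu_i'\|_{q_i}.
$$
We have $\sum_{i\in I}1/q_i=1/2$ and $2\sum_{i\in I}(1/p_i-1/q_i)=\lambda-1$. By Hölder's inequality in $y$, the term in question is at most
$$
\ell^{-m(\lambda-1)}\int_0^\infty\prod_{i\in I}H_i(t)^2\,\frac{dt}t.
$$
Let $r_i=\infty$ if $p_i=1$, and $r_i=(\lambda-2k)p_i$ otherwise. Since $\sum_{p_i>1}1/p_i=\lambda/2-k$, we have $\sum_{i\in I}1/r_i=1/2$. The hypothesis $\lambda\ge2k+1$ ensures that $r_i\ge p_i$. Lemma 6 therefore gives $\|H_i\|_{L^{r_i}(dt/t)}\lesssim\eta(2W)^{1/p_i}$. By Hölder's inequality in $t$ and (6.3), the term is
$$
\lesssim\ell^{-m(\lambda-1)}\eta(2W)^\lambda\lesssim\eta(2W).
$$
This proves (6.2), and hence (6.1).

### 6.2. Strong type

Let $k=0$, $\lambda>2/p$ and $\|f_i\|_{p_i}=1$. Choose $\varepsilon\in(0,1)$ so that $(1-\varepsilon)p_i>1$ for all $i$ and $\lambda>2/((1-\varepsilon)p)$.

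Given $\zeta>0$ and $i\in I$, split $\zeta^{-p/p_i}f_i$ into the part where its modulus exceeds $1$ and the remainder. Assign these parts the exponents $(1-\varepsilon)p_i$ and $(1+\varepsilon)p_i$ respectively. Applying (6.1) to each of the at most $2^\kappa$ resulting terms gives
$$
\mu\{g_\lambda^*(\vec f)>2^\kappa\zeta\}\lesssim\sum_{i\in I}\int\Phi\big(|f_i|^{p_i}/\zeta^p\big)\,d\mu,\qquad\Phi(s)=\min(s^{1-\varepsilon},s^{1+\varepsilon}).
$$
Since $\int_0^\infty\Phi(a/\zeta^p)\,p\zeta^{p-1}d\zeta=2a/\varepsilon$, we obtain $\|g_\lambda^*(\vec f)\|_p\lesssim1$. Theorem 1 is proved. ∎

## 7. Accretive systems

**Lemma 7.** *Let $\nu$ be concentrated on a cube $Q$, with $\nu(Q)=\mu(Q)>0$ and $\|\nu\|\le\Lambda\mu(Q)$. There is a Borel set $N\subset Q$ with $|\nu|(N)\ge\mu(Q)/2$ such that*
$$
P_t(1_Q\mu)(x)\lesssim_\Lambda[\nu]_{x,t}\qquad(x\in N,\ 0<t\le\ell(Q)).
$$

*Proof.* Put $\ell=\ell(Q)$, $\tau=1_Q\mu+|\nu|$ and $\delta=1/(4+4\Lambda)$. Let $T_u$ be the union of the cubes $R\in\bigcup_{j\ge0}\mathcal D_j^u$ with $|\nu(R)|<\delta\tau(R)$. Summing over the maximal such cubes gives $|\nu(T_u)|\le\delta\|\tau\|\le\mu(Q)/4$. Hence $|\nu|(Q\setminus T_u)\ge\frac34\mu(Q)$.

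Let $N=\{x\in Q:\mathbb P(x\notin T_u)>\delta\}$. Averaging in $u$ gives $\frac34\mu(Q)\le|\nu|(N)+\delta\|\nu\|$. Thus $|\nu|(N)\ge\mu(Q)/2$.

Fix $x\in N$, $0<t\le\ell$ and $0<\varepsilon<1$. For $r=2^{-j}\ell$, let $R\in\mathcal D^u_j$ contain $x$, and put
$$
S=\{z:d(z,\partial R)\le\varepsilon r\},\qquad B_r^-=B(x,\delta r/(8n)),\qquad B_r^+=B(x,3\sqrt n\,r).
$$
By (2.9), $\mathbb P(B_r^-\not\subset R)\le\delta/4$. Since $S\subset B_r^+$, (2.9) also gives $\mathbb E\,\tau(S)\le2n\varepsilon\,\tau(B_r^+)$. By Markov's inequality, there is therefore a $u$, depending on $r$, such that
$$
x\notin T_u,\qquad B_r^-\subset R,\qquad\tau(S)\le8n\varepsilon\delta^{-1}\tau(B_r^+).
$$
For this $R$, the function $\chi_r=(1-d(\cdot,R)/(\varepsilon r))_+$ satisfies
$$
\delta\,\tau(B_r^-)\le|\nu(R)|\le\Big|\int\chi_r\,d\nu\Big|+8n\varepsilon\delta^{-1}\tau(B_r^+).
\tag{7.1}
$$

Multiply (7.1) by $w_r=t^\alpha r^{-m-\alpha}$ and sum over $r=2^{-j}\ell\in[t,\ell]$. We have
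$$
\sum_rw_r1_{B_r^+}\lesssim\phi_t(x-\cdot),\qquad\sum_rw_r1_{B_r^-}\gtrsim_\Lambda1_{B_\ell^-}\,\phi_t(x-\cdot).
$$
Each $\chi_r$ is supported in $B_r^+$ and has Lipschitz constant at most $1/(\varepsilon t)$. So for any unimodular constants $c_r$, the function $\sum_rc_rw_r\chi_r$ lies in $C\varepsilon^{-1}\mathcal C_{x,t}$. It follows that
$$
P_t(1_{B_\ell^-}\tau)(x)\lesssim_\Lambda\varepsilon^{-1}[\nu]_{x,t}+\varepsilon P_t\tau(x).
$$
The rest of $P_t\tau(x)$ is $\lesssim_\Lambda w_\ell\,\nu(Q)$. This is $\lesssim[\nu]_{x,t}$, as one sees by testing with $w_\ell(1-d(\cdot,Q)/\ell)_+$. Choosing $\varepsilon$ small in terms of $\Lambda$ and the fixed data gives $P_t\tau(x)\lesssim_\Lambda[\nu]_{x,t}$. ∎

*Proof of Corollary 2.* In case (b), apply Lemma 7 to $\nu_1$. Since $N\subset(Q\setminus E)\cup(N\cap E)$ and $|\nu_1|(N)\ge\mu(Q)/2$, we must have $\mu(N\cap E)>\theta\mu(Q)$. Replace $E$ by $N\cap E$. Then $\nu_1$ satisfies the nondegeneracy condition in (Tb) on $E$.

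In either case it remains to treat the indices with $\operatorname{Re}\nu_i\ge1_E\mu$. For these, (2.5) gives $[\nu_i]_{x,t}\gtrsim P_t(1_E\mu)(x)$. Apply (2.6) with $1_E\mu$ as the underlying measure. Outside a subset of $E$ of measure at most $\theta\mu(Q)/2$, we obtain
$$
P_t(1_Q\mu)(x)\le2C_n\theta^{-1}P_t(1_E\mu)(x)\qquad\text{for all }t>0.
$$
Removing that subset gives (Tb). ∎

## 8. Sharpness

### Proof of Theorem 3(a)

Choose a real $\psi\in C_c^\infty(\mathbb R^n)$ with $\int\psi=0$, with $\psi\ge1$ on $B(0,2)$, and with $\psi\ge0$ on $\{z:z\cdot e_1\le1\}$. Put $\psi_t=t^{-n}\psi(\cdot/t)$ and $\Theta\vec f(y,t)=c\prod_i\psi_t*f_i(y)$. For small $c>0$, (1.1) holds, and $\Theta\vec1=0$.

If $f\ge0$ is supported in $H=\{z:z\cdot e_1\ge0\}$ and $|y|<t$, then $\psi_t*f(y)\ge t^{-n}\int_{B(0,t)}f$. For large $R$ take
$$
f_i=1_{H\cap B(0,1)}\quad\text{if }p_i=1,\qquad f_i(z)=|z|^{-n/p_i}1_{H\cap\{1<|z|<R\}}(z)\quad\text{if }p_i>1.
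$$
Then $\prod_i\|f_i\|_{p_i}\approx(\log R)^{1/p-k}$, and
$$
\Theta\vec f(y,t)\gtrsim t^{-n/p}\qquad(|y|<t,\ 2\le t\le R).
$$

For $2\le|x|\le R/4$, integrate over $|y|<|x|$ and $2|x|\le t\le4|x|$. This gives $g_\lambda^*(\vec f)(x)\gtrsim|x|^{-n/p}$ for every $\lambda\le\infty$. Hence $\|g_\lambda^*(\vec f)\|_p\gtrsim(\log R)^{1/p}$, and a strong bound forces $k=0$.

For $\lambda<\infty$ and $|x|\ge R$,
$$
g_\lambda^*(\vec f)(x)^2\gtrsim|x|^{-n\lambda}\int_2^Rt^{n(\lambda-2/p)}\frac{dt}t.
$$
So $g_\lambda^*(\vec f)\notin L^p$ if $\lambda\le2/p$, and $g_\lambda^*(\vec f)\notin L^{p,\infty}$ if $\lambda<2/p$. If $\lambda=2/p$, its $L^{p,\infty}$ quasinorm is $\gtrsim(\log R)^{1/2}$. A weak bound then forces $1/p-k\ge1/2$, that is, $\lambda\ge2k+1$.

Finally let $\lambda\le1$. Take $f_1=\dots=f_\kappa$ equal to $1_{B(0,R)}$ times a plane wave at a frequency where $\widehat\psi\ne0$. Then $|\Theta\vec f(y,t)|\gtrsim1$ for $|y|<R/2$ and $t$ near $1$. Thus $g_\lambda^*(\vec f)\gtrsim(\log R)^{1/2}$ on $B(0,R/4)$, which excludes every bound. ∎

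### Proof of Theorem 3(b)

Take $n=1$, $m=1/2$, $\alpha=1$ and $\omega(s)=s$.

*The measure.* For $j\ge1$ we build a block on $I_j=[4^j,4^j+1]$, with parameters
$$
\delta=2^{-j-4},\qquad\varepsilon=e^{-1/\delta},\qquad N=\big\lceil\varepsilon^{-1}\delta^{-2\kappa-m(\lambda_0-1)}\big\rceil.
$$
Starting from $I_j$, repeatedly replace each interval $I$ by three closed subintervals. Two lie at the ends of $I$ and have length $(\frac{1-\varepsilon}2)^2|I|$. The third, denoted $I^\circ$, is concentric with $I$ and has length $\varepsilon^2|I|$. The gaps have length at least $|I|/5$.

Let $\mu_j$ be the probability measure on the limit set with $\mu_j(I)=|I|^{1/2}$ for all construction intervals. If an interval $J$ has positive measure, it meets two children of the smallest construction interval containing $J\cap\operatorname{supp}\mu_j$. Hence $\mu_j(J)\le(5|J|)^{1/2}$. An interval meeting $l\ge2$ blocks has length $\gtrsim4^l$. So $\mu=\sum_j\mu_j$ satisfies the growth condition.

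*The kernel.* Let $\mathcal I$ consist of the intervals in the first $N$ generations of each block. Below, $\delta,\varepsilon,N$ refer to the block containing $I$. Define
$$
s_t(y,\vec z)=c\sum_{I\in\mathcal I}1_{[\delta|I|,\,2\delta|I|]}(t)\Big(1-\frac{d(y,I^\circ)}t\Big)_+\prod_i\phi_t(y-z_i).
$$
The summands have disjoint supports. For small $c>0$, the kernel thus satisfies (1.1) and the analogous Lipschitz condition in $y$. For $y\in\operatorname{supp}\mu$, we have $\Theta\vec1=c(P_t\mu)^\kappa$ on the sets $R_I=I^\circ\times[\delta|I|,2\delta|I|]$, and $\Theta\vec1=0$ elsewhere.

For $(y,t)\in R_I$ and $a>0$,
$$
\int\frac{t^a\,d\mu(z)}{(t+|y-z|)^{m+a}}\approx_a\delta^a.
$$
The lower bound comes from $z\in I$. For the upper bound, $I^\circ$ contributes at most $\varepsilon\delta^{-m}\lesssim_a\delta^a$. The rest of the support is at distance at least $|I|/5$, so (2.1) applies to it.

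Using this with $a=1$ and with $a=m(\lambda-1)$, we find for $1<\lambda<\infty$ that
$$
\|G(1_{R_I}\Theta\vec1)\|_2^2\approx\delta^{2\kappa+m(\lambda-1)}\varepsilon\,\mu(I)\approx N^{-1}\delta^{m(\lambda-\lambda_0)}\mu(I).
\tag{8.1}
$$

*Failure for $\lambda<\lambda_0$.* Take $W=I_j$, so that $\mu(2W)=1$. Summing (8.1) over the $N$ generations gives $\|G(1_{\widehat W}\Theta\vec1)\|_2^2\approx\delta^{m(\lambda-\lambda_0)}$. This tends to infinity with $j$, so (C) fails.

*Validity for $\lambda\ge\lambda_0$.* It suffices to treat $\lambda=\lambda_0$. Fix an interval $W$ and a block $j$, and consider the intervals $I$ of that block for which $R_I$ meets $\widehat W$.

Those with $|I|\le|W|/2$ lie in $2W$. By (8.1), they contribute $O(\mu_j(2W))$ in total to $\|G(1_{\widehat W}\Theta\vec1)\|_2^2$.

For the others, $R_I\cap\widehat W\subset W\times[\delta|W|/2,|W|]$. By (2.3), they contribute $O(\delta^{2\kappa}\log(2/\delta)\,\mu_j(W))=O(\mu_j(W))$.

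Summing over $j$ proves (C). ∎
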